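# Minimal Resources for Stopping an Invasion in a Reaction-Diffusion Model for Criminal Activity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how large a police force is needed to stop a crime wave in the model of Berestycki and Nadal. In the bistable case we find the minimal budget up to a constant factor, in every dimension, for hotspots of arbitrary shape, and among all strategies depending on space and time. It is a weak $(N-1)$-dimensional Hausdorff content of the hotspot, which can be smaller than the cost of any enclosing wall by an unbounded factor. The same law holds for the bistable equation used in pest control. We then treat the full system with adaptive cost. Policing in proportion to crime requires a budget of the order of the volume, while a suitable priority function is optimal for convex hotspots and within a logarithm of optimal in general. Finally, in the monostable case, where no finite gap stops the wave, we prove that a finite adaptive force can reverse it.

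## 1 Introduction

Since the work of Short et al. [17], parabolic systems have been a standard tool for describing crime *hotspots*. We consider the model of Berestycki and Nadal [5], in the form given by Berestycki, Rodríguez and Ryzhik [6]. After normalization it reads

$$s_t=\Delta s-s+(1-m)u, \tag{1a}$$
$$\tau u_t=g(s)-u, \tag{1b}$$
$$\tau_c m_t=-m+M\frac{p(x)u}{\int pu\,dx}, \tag{1c}$$

for $x\in\mathbb R^N$ and $t>0$. Here $s$ is the *propensity to commit a crime*, measured from its natural level $s_b$, and $u$ is the *moving average of crime*. Both are scaled so that the hotspot state is $(1,1)$. The function $m\ge0$ is the part of the cost of a crime that is due to the police, in units of the net payoff. Equation (1c) describes *hotspot policing*: a force of size $M$ is distributed according to recorded crime, weighted by a *priority* $p>0$.

In [6], $g$ is a rescaling of $(1-e^{-\beta(s+s_b)})_+$. A population with an anti-crime tendency ($s_b<0$) leads to a bistable system, and an indifferent one ($s_b=0$) to a monostable system.

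The central question of [6] is how many resources are needed to prevent an invasion. It is studied there on the line, with (1c) replaced by a fixed *gap* $m=\mathbf 1_{[0,L]}$. A long gap blocks a bistable wave, and no gap blocks a monostable one. The full system is left open.

We address three problems. First, we let $m(t,x)$ be arbitrary and find the order of the minimal budget for a general hotspot in $\mathbb R^N$. Successful strategies turn out to correspond to coverings of the hotspot by balls, a ball of radius $r$ being cleared at a time of order $r$. Since the same officers can serve balls of different sizes, only the most expensive scale counts. For example, a street of length $\rho$ in the plane can be cleared by a force of order $\rho/\log\rho$, and by no smaller one, whereas a wall around it costs $\rho$. Second, we compare the rule (1c) with this optimum. Third, we show that (1c) can stop and reverse a wave in an indifferent population.

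The gap problem for a single equation was studied by Lewis and Keener [14]. Almeida, Léculier and Vauchelet [1] eradicate a population on the line with a moving gap; see [2] for a radial version. Our strategies use such gaps as building blocks. Bressan, Chiri and Salehi [9] optimize over traveling controls (see also [7]) and pass to a model of moving sets. For that model, conditions for eradication in terms of perimeters and isoperimetric quantities are given in [10, 11]. The survey [8] points out the difficulty of bounding from below the cost of an *arbitrary* control in the parabolic equation. To our knowledge, matching bounds for general initial sets were not known in either setting.

The content that appears below is of the type introduced by Netrusov for Besov capacities (see [16]). A link between firefighting on trees and coverings with several radii appears in [12].

*Outline:* The results are stated in Section 2. Section 3 contains the proofs for the bistable system, Section 4 those for the monostable system, and Section 5 treats the single equation. Section 6 is a discussion.

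## 2 Main results

### 2.1 Setting and Preliminaries

We assume that $g$ is nondecreasing and Lipschitz with constant $\beta$, that $g=0$ on $(-\infty,0]$, and that $g(s)<g(1)=1$ for $s<1$. We also assume that $f(s)=g(s)-s$ satisfies, for some $a\in[0,1)$,

$$f\le0\text{ on }[0,a],\qquad f>0\text{ on }(a,1),\qquad \int_0^1f>0. \tag{2}$$

The last condition says that crime spreads in the absence of police. The system is *bistable* if $\limsup_{s\to0^+}g(s)/s<1$, and *monostable* if $a=0$.

**Definition 1** (Strategies). A *strategy* is a measurable function $m(t,x)\ge0$, bounded on bounded time intervals. Its *budget* is $\sup_t\int m\,dx$. For the corresponding solution of (1a)–(1b), we say that crime

- *invades* if $\liminf_{t\to\infty}t^{-N}\int u\,dx>0$;
- is *confined* if $u$ decays exponentially in $x$, uniformly in $t$;
- is *eradicated* if $u(t,\cdot)\to0$ in $L^1\cap L^\infty$.

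In (1a)–(1b) we allow $\tau=0$, meaning $u=g(s)$. For data with values in $[0,1]$ there is a unique solution that is bounded on bounded time intervals, and it satisfies $s\le1$ and $0\le u\le1$. If $m$ exceeds $1$, the system is not monotone and $s$ may become negative.

Whenever (1c) is used we take $\tau,\tau_c>0$ and $0\le m_0\le Mpu_0/\int pu_0$, so the budget is at most $M$. We will have either compactly supported data and $p\le Ce^{k|x|}$, or $N=1$, data supported in $x\le0$ and $p=e^{kx}$. Let $q=1+e^{(k+1)|x|}$ in the first case and $q=1+e^{(k+1)x}$ in the second. A contraction argument in the norm $\|qs\|_\infty+\|qu\|_\infty+\|m\|_\infty$ gives a unique local solution. It is global, because $(s_+,u)$ is a subsolution of a linear system with constant coefficients and $\int pu\ge e^{-t/\tau}\int pu_0$.

We often use Kato's inequality, that $y_t-\Delta y\le h$ implies $(y_+)_t-\Delta y_+\le h\mathbf 1_{\{y>0\}}$, together with the following fact.

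**Lemma 1** (Comparison). *If $y,z\ge0$ are bounded, vanish at $t=0$, and satisfy $y_t-\Delta y\le z$ and $\tau z_t+z\le\beta y$, then $y=z=0$.*

*Proof.* Let $Y(t)=\sup_{t'\le t}\|y(t')\|_\infty$. Then $z\le\beta Y$, so $Y(t)\le\beta\int_0^tY$. □

**Definition 2** (Contents). A *covering* of a bounded set $\Omega$ is a finite family of balls $B(x_i,r_i)$, with all $r_i\ge1$, whose union contains $\Omega$. Taking infima over coverings, we set

$$\mathcal W(\Omega)=\inf\ \sup_{t>0}\ \frac1t\sum_{r_i\le t}r_i^N,\qquad \mathcal H(\Omega)=\inf\sum_ir_i^{N-1}.$$

Up to a constant, $\mathcal W$ is obtained from $\mathcal H$ by keeping only the dyadic range of radii that contributes most to the sum.

A hotspot that is too thin dies out by itself. We therefore call $\Omega$ *thick* if it is a nonempty bounded union of open balls of radius $R$, where $R=R(g,N)\ge1$ is fixed in Section 3.1. Positive constants $c,C$, and those implicit in $\asymp$, depend only on $N,g,\tau,\tau_c$. **They never depend on $\Omega$.** For thick sets,

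$$1\le\mathcal W\le\mathcal H\le C|\Omega|,\qquad \mathcal H\le C\,\mathcal W\log(2\mathcal W).$$

The last bound holds because a nearly optimal covering has $r_i^{N-1}\le2\mathcal W$, and $\mathcal W=\mathcal H=1$ when $N=1$.

### 2.2 Statement of Results

#### 2.2.1 Bistable System

In Theorems 1–3 the system is bistable, $\Omega$ is thick, and $s_0=u_0=\mathbf 1_\Omega$. The first theorem is our main result.

**Theorem 1** (Minimal Resources). *Some strategy with budget at most $C\,\mathcal W(\Omega)$ eradicates crime, and crime invades under every strategy with budget at most $c\,\mathcal W(\Omega)$. More precisely:*

(i) *If crime does not invade under a strategy $m$, then $\Omega$ has a covering such that*
$$\sum_{r_i\le t}r_i^N\le C\int_0^t\!\!\int m\qquad\text{for all }t>0. \tag{3}$$

(ii) *For every covering of $\Omega$, crime is eradicated by a strategy with values in $\{0,1\}$ such that*
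$$\int m(t,x)\,dx\le C\sum_{t/C\le r_i\le t}r_i^{N-1}\qquad\text{for all }t>0. \tag{4}$$

Integrating (4) gives the reverse of (3). The theorem therefore describes all feasible schedules of spending, up to a constant factor. In particular, any strategy that merely prevents invasion can be replaced by one that eradicates crime and has, at each time, spent at most $C$ times as much.

For convex sets the content is explicit. By John's theorem, a thick convex set lies in a box of comparable volume. Let $a_1\ge\dots\ge a_N\ge1$ be the sides of this box.

**Proposition 1** (Convex Hotspots). *If $N\ge2$ and $\Omega$ is thick and convex, then*
$$\mathcal W(\Omega)\asymp\frac{a_1\cdots a_{N-1}}{\log(2a_{N-1}/a_N)}.$$

Resources that do not move obey different laws.

**Theorem 2** (Static Resources). *Consider strategies $m=m(x)$.*

(i) *Crime can be confined with budget $C\mathcal H(\Omega)$, and it invades if the budget is at most $c\mathcal H(\Omega)$.*

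(ii) *Crime can be eradicated with budget $C|\Omega|$, but not with budget at most $c|\Omega|$.*

We next turn to the full system.

**Theorem 3** (Hotspot Policing). *Let $(s,u,m)$ solve (1a)–(1c).*

(i) *If $p\equiv1$, crime is eradicated for $M\ge C|\Omega|$ and invades for $M\le c|\Omega|$.*

(ii) *There is a priority $p(x)$ for which crime is eradicated whenever $M\ge C\mathcal H(\Omega)$.*

(iii) *If $\Omega$ is convex, there is a priority $p(x)$ for which crime is eradicated whenever $M\ge C\,\mathcal W(\Omega)$.*

For a ball of radius $\rho$, the priority $e^{\mu|x|}$ with a small fixed $\mu>0$ lowers the required force from order $\rho^N$ to the optimal order $\rho^{N-1}$.

#### 2.2.2 Monostable System

Consider a half-line with a record of crime, in a population whose propensity starts at its natural level. Without police, crime takes over the whole line.

**Theorem 4** (Reversal of a Monostable Wave). *Let $N=1$ and let the system be monostable. There are $k,M_0>0$ such that, for $p=e^{kx}$ and every $M\ge M_0$, the solution of (1a)–(1c) with*
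$$s_0=0,\qquad u_0=\mathbf 1_{\{x<0\}},\qquad m_0=\frac{Mpu_0}{\int pu_0}$$
*satisfies $u=0$ on $\{x>0\}$ for all time. Moreover, for some constant $x_M$,*
$$s(t,x)\le0\qquad\text{for }x\ge x_M-\frac t{2k\tau}.$$
*In particular, $u\to0$ uniformly on every half-line $[x_0,\infty)$.*

#### 2.2.3 Control of an Invasive Species

The equation studied in [7, 8, 9] is

$$v_t=\Delta v+F(v)-h(t,x)v, \tag{5}$$

with a control $h\ge0$. Assume that $F\in C^1([0,1])$ satisfies (2), $F(0)=F(1)=0$ and $F'(0)<0$.

**Theorem 5** (Minimal Effort). *Let $\Omega$ be a bounded union of balls of a sufficiently large fixed radius, and let $v_0=\mathbf 1_\Omega$. Some control with budget $C\,\mathcal W(\Omega)$ eradicates $v$, and $v$ invades under every control with budget at most $c\,\mathcal W(\Omega)$. The radius and the constants depend only on $F$ and $N$.*

## 3 Bistable Case: A Population Opposed to Crime

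### 3.1 On the Spread of Crime under Weak Policing

This subsection does not use bistability. We first recall the classical construction of an invading solution for $m=0$, when the system is monotone [3, 4].

By (2), for large $R$ the minimum of
$$\int_{B_R}\Big(\tfrac12|\nabla\phi|^2-\int_0^\phi f\Big)$$
over $\phi\in H^1_0(B_R)$ with $0\le\phi\le1$ is negative. A minimizer solves $-\Delta\phi=f(\phi)$, and $b=\max\phi$ lies in $(a,1)$. Extended by zero, $(\phi,g(\phi))$ is a subsolution, so the solution starting from it increases to a steady state $(S_\infty,g(S_\infty))$. Sliding the translates of $\phi$ under $S_\infty$ gives $S_\infty\ge b>a$, and hence $S_\infty\equiv1$.

It follows that the solution $(S,U)$ with $m=0$ and data
$$(\underline s,\underline u)=(b,g(b))\mathbf 1_{B_R}$$
converges locally uniformly to $(1,1)$. Also $U\ge g(\phi)$.

Let $\omega(x)=\exp(-\frac12\sqrt{1+|x|^2})$. Then $\Delta\omega\le\omega/4$, and $\omega(\cdot-x')\le e^{1/2}\omega$ for $|x'|\le1$. We call $x$ *hot* at time $t$ if

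$$\int\Big[\big(\underline s(y)-s(t,x+y)\big)_++\tau\big(\underline u(y)-u(t,x+y)\big)_+\Big]\omega(y)\,dy\le\epsilon_0. \tag{6}$$

The *exposure* of $x$ during a time interval is the integral of $((mu)*\omega)(t,x)$ over that interval. The next lemma is a deterministic analogue of the block constructions used for particle systems [13].

**Lemma 2** (One Step). *There are $T_0\ge2$ and $\epsilon_0,\epsilon_1,c_0>0$ with the following property. Suppose that $x$ is hot at time $t$ and has exposure at most $\epsilon_1$ during $[t,t+h]$, where $0\le h\le T_0$. Then*
$$\int_{B(x,R)}u(t+h)\ge c_0.$$
*If $h=T_0$, every point within distance $1$ of $x$ is hot at time $t+T_0$.*

*Proof.* Take $t=0$ and $x=0$. Fix $b'\in(b,1)$ with $g(b')>g(b)$. Choose $T_0\ge2$ so that
$$S\ge\frac{1+b'}2\ \text{ on }G:=[T_0/2,T_0]\times B_{R+1},\qquad (1-e^{-T_0/2\tau})g(b')\ge g(b).$$
The second condition is void if $\tau=0$. The functions $y=(S-s)_+$ and $z=(U-u)_+\le1$ satisfy
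$$y_t-\Delta y+y\le z+mu,\qquad \tau z_t+z\le\beta y.$$
Integrate against $\omega$ and apply Gronwall's lemma. If $\epsilon_1\le\epsilon_0$, we obtain $\int(y+z)\omega\le C\epsilon_0$ on $[0,h]$. For small $\epsilon_0$ this proves the first claim, with $2c_0=\inf_{t\le T_0}\int_{B_R}U$.

Now let $h=T_0$. The semigroup $E_t=e^{t(\Delta-1)}$ has norm at most $e^{-3t/4}$ on $L^1(\omega\,dx)$. Set $\zeta(t)=\int_0^tE_{t-t'}(mu)\,dt'$, so that $\int\zeta(t)\omega\le\epsilon_1$. Since $u\ge0$ and $s_-(0)\le y(0)$, Duhamel's formula gives
$$s\ge-E_ty(0)-\zeta,\qquad y\le E_ty(0)+\int_0^tE_{t-t'}z\,dt'+\zeta.$$

The first two terms in the bound for $y$ tend to zero uniformly on $G$ as $\epsilon_0\to0$. Indeed, the times $t-t'\le\theta$ contribute at most $\theta$, and for the remaining times the kernel is at most $C_\theta\,\omega$. We may thus fix $\epsilon_0$ so that $s\ge b'-\zeta$ on $G$. Then (1b) gives
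$$\tau\big(g(b)-u(T_0)\big)_+\le\beta\int_0^{T_0}\zeta\,dt\qquad\text{on }B_{R+1}.$$
Hence, at time $T_0$ and at any point $|x'|\le1$, the integral in (6) is at most
$$e^{1/2}\big(e^{-3T_0/4}\epsilon_0+(1+\beta T_0)\epsilon_1\big).$$
This is at most $\epsilon_0$ if $\epsilon_1$ is small. □

*Remark* 1. In the monostable case with $\tau>0$, the lemma also holds with $\underline s=0$, after enlarging $R$. Indeed, the spatially constant solution starting from $(0,g(b))$ tends to $(1,1)$. For large $R'$, the solution starting from $(0,g(b))\mathbf 1_{B_{R'}}$ therefore exceeds $(b,g(b))\mathbf 1_{B_R}$ at some time, and so it also tends to $(1,1)$. The proof is then unchanged.

Let $e_n(x)$ be the exposure of $x$ during $[nT_0,(n+1)T_0]$, and let $H_n$ be the set of points that are hot at time $nT_0$. We partition the nonnegative integers into
$$\mathcal N_1=\{0,1,2,3\},\qquad \mathcal N_r=\{3r-2,\dots,6r-3\}\quad(r=2,4,8,\dots).$$

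**Proposition 2** (Escape Criterion). *There is $\epsilon_2>0$ such that crime invades whenever some $x_0\in H_0$ satisfies*
$$\sum_{n\in\mathcal N_r}\int_{B(x_0,2r)}e_n\le\epsilon_2r^N\qquad\text{for all }r=1,2,4,\dots \tag{7}$$

*Proof.* Take $x_0=0$. We show by induction that
$$|H_{3r-2}\cap B_r|\ge\tfrac12|B_r|. \tag{8}$$
We have $e_0(0)\le C\int_{B_1}e_0\le C\epsilon_2$. For small $\epsilon_2$, Lemma 2 gives $B_1\subset H_1$, which is (8) for $r=1$.

Assume (8). Choose $X\in B_r$ and $Y\in B_{2r}$ independently and uniformly, and put
$$X_n=X+\frac{n-(3r-2)}{3r}(Y-X),\qquad 3r-2\le n\le6r-2.$$
This path stays in $B_{2r}$ and its steps have length at most $1$. In each $X_n$, one of $X,Y$ has coefficient at least $1/2$, so $X_n$ has density at most $2^N/|B_r|$.

Call the path *bad* if $e_n(X_n)>\epsilon_1$ for some $n<6r-2$. By (7) and Markov's inequality,
$$\mathbb P(\text{bad})\le C\epsilon_2/\epsilon_1\le\tfrac14$$
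for small $\epsilon_2$. If $X\in H_{3r-2}$ and the path is not bad, Lemma 2 gives $X_n\in H_n$ for every $n$, and in particular $Y\in H_{6r-2}$. By independence,
$$\tfrac12\,\mathbb P(Y\notin H_{6r-2})\le\mathbb P(X\in H_{3r-2},\ Y\notin H_{6r-2})\le\tfrac14.$$
This is (8) for $2r$.

For $3r-2\le n<6r-2$, the same argument shows that $X_n\in H_n\cap\{e_n\le\epsilon_1\}$ with probability at least $1/4$. This set therefore has measure at least $cr^N$. Integrating the first conclusion of Lemma 2 over it gives $\int u(t)\ge cr^N\ge c't^N$ for $t\in[nT_0,(n+1)T_0]$. □

### 3.2 Insufficient Resources

Among the centers of the balls of radius $R$ contained in $\Omega$, choose a maximal $2R$-separated set $K$. The balls $B(x,R)$, $x\in K$, are disjoint and the balls $B(x,3R)$ cover $\Omega$. Thus $\#K\asymp|\Omega|$. Every point of $K$ is hot at time $0$.

*Proof.* (Theorem 1(i)) Since crime does not invade, each $x\in K$ violates (7) at some scale $r(x)$. Let $K_r$ be a maximal $4r$-separated subset of $\{x\in K:r(x)=r\}$, and let $A=\max(4+3R,6T_0)$. The balls $B(x,Ar)$, for $x\in K_r$ and $r=1,2,4,\dots$, form a covering of $\Omega$.

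For fixed $r$, the balls $B(x,2r)$ with $x\in K_r$ are disjoint. Since $u\le1$,
$$\epsilon_2r^N\,\#K_r\le\sum_{n\in\mathcal N_r}\int e_n\le\|\omega\|_1\sum_{n\in\mathcal N_r}\int_{nT_0}^{(n+1)T_0}\!\!\int m.$$
The time intervals on the right lie in $[0,Ar]$, and those for different $r$ do not overlap. Summing over $Ar\le t$ gives (3). In particular, $\mathcal W(\Omega)$ is at most $C$ times the budget. □

*Proof.* (Lower bounds in Theorem 2) If crime does not invade, each $x\in K$ has a scale $r$ with
$$\int_{B(x,2r)}m*\omega\ge\frac{\epsilon_2r^{N-1}}{4T_0}.$$
Vitali's lemma gives a disjoint subfamily of these balls whose triples cover $K$. The concentric balls of radii $6r+3R$ cover $\Omega$, so $\mathcal H(\Omega)\le C\int m$.

Next, $\sum_{x\in K}(m*\omega)(x)\le C\int m$. If $\int m\le c|\Omega|$, some $x\in K$ has $e_n(x)\le\epsilon_1$ for every $n$. By Lemma 2, $\int u\ge c_0$ for all time. □

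*Proof.* (Invasion in Theorem 3(i)) Initially $\int u\ge c_0\#K$. As long as $\int u\ge\frac12c_0\#K$, equation (1c) gives $m\le CM/|\Omega|$. If $M\le c|\Omega|$, all exposures over intervals of length at most $T_0$ are then at most $\epsilon_1$. Lemma 2, applied at each point of $K$, gives back $\int u\ge c_0\#K$. By continuity these bounds hold for all time. Hence $H_n$ contains a ball of radius $n$, and crime invades. □

### 3.3 Sufficient Resources

All our upper bounds come from one supersolution. By bistability there are $\epsilon,\delta\in(0,\frac14)$ with $g(s)\le(1-3\epsilon)s$ on $[0,\delta]$.

Let $D(t,x)$ be Lipschitz, with
$$|\nabla D|\le1,\qquad D_t\le1,\qquad D(0,\cdot)\le-1\text{ on }\Omega. \tag{9}$$
Let $\tilde D$ be its convolution in $x$ with a fixed smooth probability density supported in $B_1$. Then $|\tilde D-D|\le1$ and $|\Delta\tilde D|\le C_N$. Fix $\lambda\in(0,\epsilon]$ with
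$$\lambda^2+C_N\lambda\le\epsilon,\qquad \tau\lambda(\beta+\epsilon)\le\epsilon.$$
Put $\nu=(\beta+1)/\lambda$ and $\ell=\lambda^{-1}\log(1/\delta)$, and define the *patrol set*
$$\mathcal P=\{(t,x):0<\tilde D<\ell,\ \tilde D_t>-\nu\}.$$
For almost every $(t,x)\in\mathcal P$ there is $x'\in B(x,1)$ with
$$-2\le D(t,x')\le\ell+2,\qquad D_t(t,x')>-\nu. \tag{10}$$

**Lemma 3** (Envelope). *If $(1-m)u\le\delta/2$ almost everywhere in $\mathcal P\cap\{t\le t_1\}$, then $u\le Ce^{-\lambda D_+}$ for $t\le t_1$.*

*Proof.* Let $\Psi=e^{-\lambda\tilde D}$ and $\Phi=g(\Psi)+\epsilon\Psi$. At $t=0$ we have $s\le\Psi$ and $u\le\Phi$. Since $\Psi_t\ge-\lambda\Psi$ and $\Delta\Psi\le\epsilon\Psi$,
$$\tau\Phi_t+\Phi\ge g(\Psi),\qquad \Gamma:=\Psi_t-\Delta\Psi+\Psi\ge(1-2\epsilon)\Psi.$$
Where $s>\Psi$ we have $\Psi<1$, and one of three cases occurs.

- If $\Psi\le\delta$, then $\Gamma\ge(1-2\epsilon)\Psi\ge\Phi$.
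- If $\tilde D_t\le-\nu$, then $\Gamma\ge\lambda\nu\Psi\ge\Phi$.
- Otherwise the point lies in $\mathcal P$, and $\Gamma\ge\delta/2\ge(1-m)u$.

In each case $(1-m)u-\Gamma\le(u-\Phi)_+$. Lemma 1 therefore applies to $(s-\Psi)_+$ and $(u-\Phi)_+$. We conclude that $u\le\min(1,\Phi)$. □

*Proof.* (Theorem 1(ii)) We let each ball grow freely until time $r_i$, and then shrink it. Set
$$\rho_i(t)=1+\min\{r_i+\nu t,\ (\nu+2)r_i-t\},\qquad D=\min_i\big(|x-x_i|-\rho_i(t)\big).$$
Then (9) holds. At a point satisfying (10), the minimum is attained by some $i$ with $t\ge r_i$, since otherwise $D_t=-\nu$. Up to a null set, $\mathcal P$ is thus contained in
$$\bigcup_i\big\{(t,x):t\ge r_i,\ \big||x-x_i|-\rho_i(t)\big|\le\ell+3\big\}.$$

Let $m$ be the indicator function of this union. The $i$-th shell has volume at most $Cr_i^{N-1}$ and is empty for $t>Cr_i$. This proves (4). The right side of (4) is at most $Ct^{-1}\sum_{r_i\le t}r_i^N$, so a nearly optimal covering gives a budget of at most $C\,\mathcal W(\Omega)$.

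Finally, $D\ge t+\min_i|x-x_i|-C\max_ir_i$, and Lemma 3 gives eradication. □

From now on we write $d(x)=\operatorname{dist}(x,\Omega)$. Using the set $K$, we see that
$$|\{d\le r\}|\le C(1+r)^N|\Omega|. \tag{11}$$

*Proof.* (Upper bounds in Theorem 2) For (i), take $D=\min_i(|x-x_i|-r_i)-1$ and $m=\mathbf 1_{\mathcal P}$. The set $\mathcal P$ does not depend on time and has volume at most $C\sum r_i^{N-1}$. For (ii), take $D=t+d(x)-1$ and $m=\mathbf 1_{\{d\le\ell+2\}}$, and use (11). In both cases Lemma 3 applies. □

### 3.4 On the System with Adaptive Cost

Let $\mu=\lambda/3$. In the next lemma, $\varphi(x)$ is roughly the time by which the point $x$ should be cleared.

**Lemma 4** (Priorities). *Let $\varphi$ be $1$-Lipschitz, bounded above, and nonnegative on $\Omega$. Set $p=e^{-\mu\varphi}$ and*
$$\mathcal B=\sup_{t\ge0}\int e^{-\mu|t-\varphi|-\mu(d-\nu t)_+}\,dx.$$
*If $M\ge C\mathcal B$, then crime is eradicated in (1a)–(1c).*

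*Proof.* Take
$$D=\max\{t-\varphi-\nu-3,\ d-\nu t-1\},$$
which satisfies (9). Since $-\varphi\le d$, the second term is the larger one for $t\le1$. Hence $\mathcal P\subset\{t\ge1\}$. At a point satisfying (10) the first term attains the maximum, so
$$t-\varphi(x)\ge\nu\ge1\qquad\text{a.e. in }\mathcal P. \tag{12}$$

Let $I(t)=\int pu$. We have $D_+\ge\frac23(t-\varphi)_++\frac13(d-\nu t)_+-C$. Therefore, whenever the conclusion of Lemma 3 holds at time $t$,
$$I(t)\le Ce^{-\mu t}\int e^{\mu(t-\varphi)-\lambda D_+}\le C_1\mathcal Be^{-\mu t}. \tag{13}$$
In particular, (13) holds at $t=0$.

Suppose that $I\le2C_1\mathcal Be^{-\mu t}$ on $[0,t_1]$. Consider $(t,x)\in\mathcal P$ with $t\le t_1$ and $u(t,x)>\delta/2$. Since $u_t\le1/\tau$, we have $u(\cdot,x)\ge\delta/4$ on $[t-h,t]$, where $h=\min(1,\tau\delta/4)$. By (12), $p(x)e^{\mu t'}\ge1$ for $t'$ in this interval. Then (1c) gives
$$m(t,x)\ge(1-e^{-h/\tau_c})\frac{M\delta}{8C_1\mathcal B}\ge1,$$
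provided $M\ge C\mathcal B$.

The hypothesis of Lemma 3 thus holds up to time $t_1$, and so does (13). Since $I$ is continuous, both hold for all time. As $\varphi$ is bounded above, the envelope tends to zero in $L^1\cap L^\infty$. □

*Proof.* (Theorem 3 and Proposition 1) For eradication in (i), take $\varphi=0$. Then $\mathcal B\le C|\Omega|$ by (11).

For (ii), take a covering and set $\varphi=\max_i(r_i-|x-x_i|)$. For $t\ge0$,
$$\int e^{-\mu|t-\varphi|}\le\sum_i\int e^{-\mu\left||x-x_i|-(r_i-t)\right|}\le C\sum_ir_i^{N-1}.$$
This also proves (iii) when $N=1$.

Now let $N\ge2$ and $\Omega\subset\prod_j[0,a_j]$ with $|\Omega|\ge ca_1\cdots a_N$. Put
$$J=\tfrac12\log(2a_{N-1}/a_N),\qquad \Pi=a_1\cdots a_{N-1}.$$
We sweep along the longest side at a decreasing speed. Let
$$\varphi=a_N(e^{Jx_1/a_1}-1)\qquad\text{for }0\le x_1\le a_1,$$
extended continuously with slope $1$ for $x_1<0$ and slope $-1$ for $x_1>a_1$. Since $Je^J\le\frac12e^{2J}\le a_1/a_N$,
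$$|\varphi'|\le1,\qquad \varphi\le2a_{N-1},\qquad a_N+\varphi_+\le\frac{a_1}J|\varphi'|.$$
Using $t\le\varphi_++|t-\varphi|$, we get
$$\int e^{-\mu(d-\nu t)_+}dx_2\cdots dx_N\le C\prod_{j\ge2}(a_j+t)\le C(1+|t-\varphi|)^{N-1}\frac\Pi J|\varphi'|.$$
Multiply by $e^{-\mu|t-\varphi|}$ and integrate in $x_1$, using $\varphi$ as the variable on each of its two monotone pieces. This gives $\mathcal B\le C\Pi/J$. Crime is therefore eradicated for $M\ge C\Pi/J$, and Theorem 1(i) implies $\mathcal W(\Omega)\le C\Pi/J$.

Conversely, a nearly optimal covering has at most $C\,\mathcal W\,2^{-j(N-1)}$ radii in $(2^{j-1},2^j]$. Each such ball meets the box in a set of volume at most $C2^{j(N-2)}\min(2^j,a_{N-1})\min(2^j,a_N)$. Hence
$$c\,\Pi a_N\le C\,\mathcal W\sum_{j\ge0}2^{-j}\min(2^j,a_{N-1})\min(2^j,a_N)\le C\,\mathcal Wa_NJ.$$
This proves Proposition 1, and with it (iii). □

## 4 The Monostable Case: An Indifferent Population

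This section proves Theorem 4. The mechanism is as follows. Where a retreating front has just passed, the crime record $u$ is still positive, so police are still present and push $s$ below zero. The negative values diffuse ahead and shield the unstable state. We must show that this happens often enough to keep the force concentrated.

Let $k\ge3$ with $k^2\tau\ge2$; its value is fixed in Lemma 7. Constants $C_k$ may depend on $k$ but not on $M$. We take $M$ large in terms of $k$, and set $L=(\log M)^2$.

Define $\xi(t)$ by $e^{k\xi}=M^{-1}\int e^{kx}u$, and put
$$\sigma=e^{k(x-\xi)}s,\qquad w=e^{k(x-\xi)}u,\qquad \eta(t)=\frac1M\int e^{k(x-\xi)}g(s)\,dx.$$
Then $\int w=\int m=M$ and $-k\tau\xi'=1-\eta$. Since $s_+\le g(s)\le\beta s_+$, the system gives

$$\mathcal L\sigma:=\sigma_t-\sigma_{xx}+2k\sigma_x-\kappa\sigma=(1-m)w, \tag{14a}$$
$$\sigma_+\le\tau w_t+\eta w\le\beta\sigma_+,\qquad \tau_cm_t+m=w, \tag{14b}$$

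where $\kappa=k^2-1+(1-\eta)/\tau$.

The function $\eta\ge0$ is continuous and $\eta(0)=0$. We work on a bounded interval $[0,t^*]$ on which
$$\eta\le M^{-1/2}, \tag{15}$$
and we will improve this bound. All times below are at most $t^*$. By (15),
$$-L\le\xi(0)<0,\qquad \frac1{2k\tau}\le-\xi'\le\frac1{k\tau}\le\frac k2. \tag{16}$$

For $t<0$ set $w=m_0$ and $\sigma=0$. Then $m(t)=\int_0^\infty\tau_c^{-1}e^{-h/\tau_c}w(t-h)\,dh$. Since $\tau w_t\ge-M^{-1/2}w$, at each fixed $x$ we have
$$\begin{gathered}m\le2w,\qquad w(t+h)\ge\tfrac12w(t)\quad(0\le h\le L^2),\\ m(t+h)\ge cw(t)\quad(1\le h\le L^2).\end{gathered} \tag{17}$$

The first estimate is of Keller–Osserman type.

**Lemma 5** (Universal Bounds). *We have $\sigma\le C_k$ and $(1-m)w\le C_k$. Moreover, on every rectangle $Q=(t-T,t)\times(x-1,x+1)$ with $1\le T\le L^2$,*
$$\iint_Q\sigma_+\le C_k\sqrt T. \tag{18}$$

*Proof.* Let $P=\max(1,\sup\sigma)$, which is finite, and let $\theta\ge1$. We have $\tau w_t\le\beta P$. So at a point where $w\ge\theta$, the bound $w\ge\theta/2$ has held for a time at least $\frac\tau{2\beta}\min(1,\theta/P)$. At such a point,
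$$m\ge m_\theta:=c\theta\min(1,\theta/P).$$
If $m_\theta\ge2$, it follows that
$$(1-m)w\le\theta-\tfrac12m_\theta\theta\,\mathbf 1_{\{w\ge\theta\}}. \tag{19}$$

Apply Kato's inequality to (14a) and integrate against a cutoff in $x$. This gives
$$|Q\cap\{w\ge\theta,\ \sigma>0\}|\le\frac{C_kT(P+\theta)}{m_\theta\theta}.$$
Also, by (14b), $\sigma_+\mathbf 1_{\{w<\theta\}}\le\tau\partial_t\min(w,\theta)+\eta\theta$. Adding the two contributions,
$$\iint_Q\sigma_+\le C_k\Big(\frac{TP(P+\theta)}{m_\theta\theta}+\theta\Big). \tag{20}$$

If $P$ is large, take $T=1$ and $\theta=P^{3/4}$, so that $m_\theta=cP^{1/2}\ge2$. We have $\mathcal L\sigma_+\le\theta$. The local maximum principle for subsolutions [15, Chapter VI] and (20) give
$$\sigma_+(t,x)\le C_k\Big(\iint_Q\sigma_++\theta\Big)\le C_kP^{3/4}.$$
Taking the supremum, we find $P\le C_k$.

Now (19), with $\theta$ a large constant, bounds $(1-m)w$. Finally, (20) with $\theta=\sqrt T$ proves (18) for $T\ge C_k$. For smaller $T$, (18) follows from $\sigma\le P$. □

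From now on $P$ denotes the constant bounding $\sigma$ in Lemma 5. We call $(t,x)$ a *seed* if
$$k\int_{|y-x|<1/k}w(t,y)^2\,dy\ge\theta_0,$$
and a *strong seed* if this holds with $4\theta_0$. By (17), a strong seed remains a seed for a time $L^2$. It is essential that the constant $\theta_0$, chosen in the next proof, does not depend on $k$.

**Lemma 6** (Shielding). *There is $T_1=T_1(k)$ such that, if $(t_1,x_1)$ is a seed, then*
$$\sigma\big(t,x_1+2k(t-t_1)\big)\le0\qquad\text{for }t\ge t_1+T_1.$$

*Proof.* *Step 1 (A large negative value):* We claim that for every $A>0$ there is $T=T(A,k)$ such that
$$\int_{|y-x_2|<1/2}\sigma_-(t_2,y)\,dy\ge A \tag{21}$$
for some $t_2\in[t_1,t_1+T]$ and $|x_2-x_1|\le T$. Suppose that there is no such point.

The function $\psi=\operatorname{sech}(k(x-x_1)/8)$ satisfies $|\psi'|\le k\psi/8$ and $|\psi''|\le k^2\psi/64$. Hence
$$0\le\psi''+2k\psi'+\kappa\psi\le C_k\psi.$$
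Let $\chi$ be a cutoff equal to $1$ for $|x-x_1|\le T-1$ and to $0$ for $|x-x_1|\ge T$. Multiply (14a) by $\psi\chi$ and integrate over $[t_1,t_1+T]\times\mathbb R$.

The terms at the two end times, and those containing derivatives of $\chi$, are controlled by $\sigma\le P$ and the failure of (21). The remaining term is at most $C_k\iint\sigma_+\psi$, to which (18) applies. Thus
$$\iint(m-1)w\psi\chi\le C_k(A+P)(1+Te^{-kT/8})+C_k\sqrt T. \tag{22}$$

On the other hand, $(m-1)w\ge\frac12mw-w\mathbf 1_{\{m<2\}}$. By (17), $mw\ge cw(t_1)^2$ for $t\ge t_1+1$. Since $w=m+\tau_cm_t$, we also have $\int w\mathbf 1_{\{m<2\}}\,dt\le2T+2\tau_c$. As $\int\psi=8\pi/k$, the left side of (22) is at least
$$k^{-1}\big(c\theta_0(T-1)-C(T+\tau_c)\big).$$
Fix $\theta_0$, independently of $k$, so that this is at least $T/k$ for all $T\ge2$. Then (22) fails for large $T$, which proves the claim.

*Step 2 (Transport):* The function $V=P-\sigma$ is nonnegative. By Lemma 5 it satisfies $\mathcal LV\ge-A_0$ for some $A_0=A_0(k)$. Apply Step 1 with $A=4A_0$, and set
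$$Y(t)=\int_{-1}^1V\big(t,x_2+2k(t-t_2)+y\big)\cos\frac{\pi y}2\,dy.$$
Then $Y(t_2)\ge2A_0$. Integration by parts, in which the boundary terms are nonnegative, gives
$$Y'\ge(\kappa-\pi^2/4)Y-2A_0\ge2Y-2A_0.$$
Therefore $Y(t)\ge2A_0e^{t-t_2}$ for $t\ge t_2$.

The lines of speed $2k$ through $(t_1,x_1)$ and $(t_2,x_2)$ are at distance at most $(2k+1)T$. Since $V_t-V_{xx}+2kV_x\ge-A_0$, comparison with the heat kernel over one unit of time gives
$$V\big(t,x_1+2k(t-t_1)\big)\ge C_k^{-1}Y(t-1)-A_0.$$
The right side is at least $P$ once $t-t_1\ge T_1(k)$. □

**Lemma 7** (Existence of Seeds). *If $k$ is large enough, then for every $t_2\ge L$ there is a strong seed in*
$$[t_2-L,t_2]\times[\xi(t_2)-L,\xi(t_2)+L].$$

*Proof.* Suppose not. We use Lemma 2 in the form of Remark 1. By (17),
$$mu\le2\min\big(e^{k(x-\xi)},\ w^2e^{-k(x-\xi)}\big).$$
Use the first bound for $x<\xi$. For $x>\xi$, use the second on intervals of length $1/k$. The integral of $mu$ over each time slice of the rectangle is then at most $C(1+\theta_0)/k$. Consequently,
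$$(mu)*\omega\le C(1+\theta_0)/k+Me^{-L/4}$$
for $t_2-L\le t\le t_2$ and $|x-\xi(t_2)|\le L/2$. We now fix $k$ so that, for large $M$, this is at most $\epsilon_1/T_0$.

Let $n=\lfloor L/2T_0\rfloor$ and $x_*=\xi(t_2)-n/2$. This point is hot at time $0$. Since $\xi$ decreases, for all $t\le t_2$,
$$((mu)*\omega)(t,x_*)\le e^{-kn/4}+Me^{-n/8}\le\epsilon_1/T_0.$$
So $x_*$ is hot at every multiple of $T_0$ up to $t_2$.

During the last $n$ steps before $t_2$, move one unit to the right at each step. By Lemma 2, the point $\xi(t_2)+n/2$ is hot at some time in $[t_2-T_0,t_2]$. At that time
$$M=\int w\ge c_0e^{k(n/2-C)}.$$
This is false for large $M$, because $n\asymp(\log M)^2$. □

*Proof.* (Theorem 4) We first show that $s(t,0)\le0$, in three ranges of time.

*Case 1: $t\le T_1$.* On $(-1,0)$ we have $u\ge e^{-T_1/\tau}$ and $m\ge m_0/2\ge kMe^{-k}/2$. Thus $(1-m)u\le-2$ there for large $M$. Since $s\le1$, Lemma 1 applies to $y=(s-x_-^2)_+$ and $z=u\mathbf 1_{\{x>0\}}$. It gives $s\le0$ for $x\ge0$.

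*Case 2: $T_1\le t\le L^2$.* For large $M$, the point $(0,-2kT_1)$ is a strong seed. Hence $(t-T_1,-2kT_1)$ is a seed, and Lemma 6 gives $s(t,0)\le0$.

*Case 3: $t\ge L^2$.* We prove that
$$s(t,x)\le0\qquad\text{for }\xi(t)+5L\le x\le0. \tag{23}$$
By (16), this interval is nonempty. Let $X(t')=x-2k(t-t')$. The function $X-\xi$ has slope in $[2k,3k]$, and at time $t$ its value lies between $5L$ and $L+kt/2$. It therefore equals $-L$ at some time $t_2$ with
$$t/2\le t_2\le t-2L/k.$$
Lemma 7 gives a strong seed $(t_0,x_1)$ with $t_2-L\le t_0\le t_2$ and $|x_1-\xi(t_2)|\le L$. The line $X$ reaches $x_1$ at a time $t_1\in[t_2,t_2+L/k]$, when that point is still a seed. Since $t-t_1\ge L/k\ge T_1$, Lemma 6 proves (23).

Thus $s(t,0)\le0$ on $[0,t^*]$. Lemma 1, applied to $s_+$ and $u$ on $x>0$, gives $s\le0$ and $u=0$ there. Combining this with (23), and with (16) when $t\le L^2$, we obtain
$$s(t,x)\le0\qquad\text{for }x\ge\xi(t)+C_kL^2,\quad 0\le t\le t^*. \tag{24}$$

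We have $\sigma\le e^{k(x-\xi)}$ and $\sigma\le P$ everywhere. So (24) implies
$$\eta\le\frac\beta M\int\sigma_+\le\frac{C_kL^2}M<\frac12M^{-1/2}.$$
This improves (15). By continuity, (15), (16) and (24) hold for all time, and the theorem follows. □

## 5 The Single Parabolic Equation

*Proof.* (Theorem 5) Let $\gamma=1+2\|F'\|_\infty$. Set $g(s)=s+F(s)/\gamma$ on $[0,1]$, extended by constants. This function satisfies our bistable assumptions, and $s/2\le g(s)\le2s$ on $[0,1]$.

The change of variables $s(\gamma t,\sqrt\gamma x)=v(t,x)$ turns (5) into (1a)–(1b), with
$$\tau=0,\qquad m=\frac{hv}{\gamma g(v)}.$$
This correspondence between controls and strategies can be inverted, and it changes budgets by a bounded factor. Also,
$$\mathcal W(\Omega)\le\mathcal W(\sqrt\gamma\,\Omega)\le\gamma^{(N-1)/2}\mathcal W(\Omega).$$
The result now follows from Theorem 1. □

## 6 Discussion

For a population opposed to crime, each way of using the police has its own geometric cost.

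| Use of the resources | Order of the minimal budget |
|---|---|
| Static, to eradicate | volume of $\Omega$ |
| Proportional to crime ($p\equiv1$) | volume of $\Omega$ |
| Static, to confine | $\mathcal H(\Omega)$ |
| Unrestricted, to confine or to eradicate | $\mathcal W(\Omega)$ |

For a mobile force, eradication costs no more than containment, up to a constant factor. For some shapes, such as a long street, it is much cheaper to let most of the hotspot grow while clearing the rest than to surround it.

For an indifferent population, the failure of every finite gap found in [6] does not extend to the full model. The proof of Theorem 4 relies on the memory $\tau>0$ and on costs that exceed the payoff. Without either of these, $s$ cannot become negative.

Several questions remain. The constants in Theorems 1–3 are not sharp. For nonconvex hotspots we have shown only that a time-independent priority comes within a logarithm of the optimum. Finally, Theorem 4 is one-dimensional, and its initial data allow the police to act before any positive propensity has leaked ahead of the front. We do not know whether (1c) can recover from such a leak.
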